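\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Dimers and circle patterns without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the correspondence of Kenyon, Lam, Ramassamy and Russkikh between dimer weights and circle patterns from biperiodic weights to stationary ergodic ones. On a biperiodic graph carrying one biperiodic circle center embedding, any such weights with integrable logarithm come almost surely from a circle pattern with embedded dual. Its asymptotic slope can be prescribed anywhere inside the polygon of possible slopes. For biperiodic weights we prove that each biperiodic embedding is, up to Lorentz transformations, the only embedding of its slope, periodic or not, and that uniqueness fails at the remaining slopes. Finally we show that the correspondence does not extend to arbitrary weights on arbitrary infinite graphs.
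\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{dimer model} on a planar bipartite graph is a random perfect matching, sampled with probability proportional to a product of edge weights. It depends on these weights only through their alternating products around faces, the \emph{face weights}. A \emph{circle pattern} draws the same graph so that each face is inscribed in a circle. The centers of the circles then draw the dual graph, and the distances between neighboring centers can serve as edge weights.

Kenyon \cite{Ken} related the two subjects when all radii are equal. Kenyon, Lam, Ramassamy and Russkikh \cite{KLRR} showed that general face weights come from circle patterns with embedded dual in two situations. The first is that of a finite graph with outer face of degree four. The second is that of a biperiodic graph, where they obtain a bijection between liquid dimer models and biperiodic circle center embeddings. The passage from patterns to weights was also found by Affolter \cite{Aff}. Chelkak, Laslier and Russkikh \cite{CLR1,CLR2} call these embeddings \emph{t-embeddings} and take them as the starting point of a discrete complex analysis.

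For finite graphs the restriction on the outer face has been removed by Galashin \cite{G1,G2}, and a probabilistic construction has been given by Basok, Laslier and Russkikh \cite{BLR}. For general dimer weights on an infinite lattice, the biperiodic theorem of \cite{KLRR} remains the best result that we know of. It uses periodicity twice, for the weights and for the embedding. One cannot simply pass to the limit from finite graphs, because there is no compactness: the uniform weights on the hexagonal lattice are already realized by triangles of every shape.

The purpose of this paper is to remove both periodicity assumptions. Our main result, Theorem~\ref{thm:main}, states that \emph{stationary ergodic weights with integrable logarithm are almost surely realized by a circle center embedding, with any prescribed slope in an open polygon $\Pi$}. The slope measures the asymptotic rotation of the Coulomb gauge, and no embedding can have a slope outside $\overline\Pi$. The theorem covers i.i.d.\ and quasiperiodic weights, with no assumption of ellipticity, mixing or weak disorder. For biperiodic weights it also covers the slopes of the gaseous phases.

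For biperiodic weights we then consider all embeddings, periodic or not (Theorem~\ref{thm:rigid}). Up to the Lorentz transformations defined below, a biperiodic embedding is the only one of its slope, and the biperiodic embeddings are the only ones with uniformly nondegenerate faces. This is an analogue of the rigidity of the hexagonal circle packing \cite{RS}. At the finitely many slopes in $\Pi$ which have no biperiodic embedding, uniqueness fails.

One might hope that an infinite graph which has a circle center embedding for some weights has one for all weights. Theorem~\ref{thm:counter} disproves this, even for bounded degrees and bounded face weights. We do not prove that the embeddings of Theorem~\ref{thm:main} cover the whole plane, nor that they are unique when the weights are not periodic.

The main new ingredient is an estimate on the average degeneration of a periodic embedding which does not depend on the period. It rests on the observation that, where the faces of one color change size abruptly, the large ones take up almost all of the available angle. To identify the slope we adapt the monotonicity and div--curl arguments of homogenization theory \cite{JKO}. Monotonicity comes here from counting sign changes, in the spirit of \cite{GGT}. The splitting of faces into triangles and the functions $\xi$ of Section~\ref{sec:rigid} come from the theory of t-holomorphic functions \cite{CLR1}.

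\subsection*{Organization of the paper}
Section~\ref{sec:back} sets up gauges and slopes, and Section~\ref{sec:est} contains the estimates. In Section~\ref{sec:per} we construct biperiodic embeddings of prescribed slope. Section~\ref{sec:stat} treats stationary weights, Section~\ref{sec:rigid} rigidity, and Section~\ref{sec:counter} the counterexample.

\section{Background on Coulomb gauges}\label{sec:back}

\subsection{Circle center embeddings}\label{sec:emb}

Let $\G$ be a simple bipartite graph, drawn in the plane in a locally finite way with faces that are bounded disks. We write $B$ and $W$ for its black and white vertices and $\G^*$ for its dual. A \emph{circle center embedding}, or \emph{embedding} for short, is an orientation-preserving homeomorphism $\phi$ of the plane onto an open subset of $\C$ such that
\begin{itemize}
\item each face of $\G^*$ goes to a strictly convex polygon, called a \emph{tile}, with vertices going to vertices;
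\item at each vertex of $\G^*$ the angles of the white tiles add up to $\pi$.
\end{itemize}
Only the images of the vertices matter. They are the centers of a circle pattern with the combinatorics of $\G$ \cite[Section 3.1]{KLRR}. If $\phi$ is only a local homeomorphism we call it an \emph{immersion}. We say that $\phi$ \emph{realizes} positive edge weights $\nu$ if its edge lengths have the same face weights as $\nu$.

Let $K_{wb}=\pm\nu_{wb}$ be a real Kasteleyn matrix, so that the signs around a face of degree $2k$ multiply to $(-1)^{k+1}$. Call $F:B\to\C$ \emph{positive} if
\begin{itemize}
\item for each $w$, the vectors $K_{wb}F(b)$, with $b$ running counterclockwise around $w$, are the successive sides of a counterclockwise strictly convex polygon $P_w$;
\item for each face $f$ of $\G$, the angles $\alpha_F(w,f)$ of the polygons $P_w$ at the vertex corresponding to $f$ add up to $\pi$.
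\end{itemize}
In particular $KF=0$. Positive functions $G:W\to\C$ are defined by exchanging the colors, and all that we prove for $F$ holds for $G$.

Let $\omega(w,b)$ be the side of the tile $w$ shared with the tile $b$, oriented counterclockwise. If $\phi$ realizes $\nu$, then $\omega$ and $K$ have the same alternating products \cite[Section 3.2]{KLRR}. Hence
\begin{equation}\label{eq:gauge}
\omega(w,b)=G(w)K_{wb}F(b)
\end{equation}
for a pair $(F,G)$, the \emph{Coulomb gauge}, which is unique up to $(cF,c^{-1}G)$. Both functions are positive. Conversely, for any two positive functions, \eqref{eq:gauge} defines tiles which glue to an immersion realizing $\nu$. If this immersion is a limit of embeddings, it is an embedding: by degree theory, a value taken twice would be taken twice by the approximations.

Let $A,A'\in GL_2^+(\R)$ act on $\C=\R^2$. The Kasteleyn condition forces the angle sum of $AF$ at a face to lie in $\pi+2\pi\Z$. Since $GL_2^+(\R)$ is connected, $AF$ is positive. We call the immersion given by $(AF,A'G)$ a \emph{Lorentz transform} of $\phi$; see \cite[Section 4.2]{KLRR} and \cite{CLR2}. Each tile undergoes an affine map, with a bi-Lipschitz constant depending only on $A$ and $A'$. The flat metrics induced by the two immersions are therefore bi-Lipschitz equivalent. An immersion is an embedding onto $\C$ exactly when its metric is complete, so Lorentz transformations preserve this property.

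\subsection{Angles and slopes}

When working with $F$ we cut every $P_w$ into triangles by diagonals. Each triangle becomes a white vertex. Each diagonal becomes a black vertex of degree two, with entries $1$ and $-1$ in $K$, at which $F$ equals the diagonal vector. This preserves the faces, their weights and the Kasteleyn condition. Positive functions on the two graphs correspond bijectively, because the angle condition keeps each angle of a reassembled polygon below $\pi$. So \emph{all white vertices now have degree three}.

A \emph{corner} is an incident pair $c=(w,f)$. It \emph{touches} the two neighbors $c^-,c^+$ of $w$ along $f$, where $c^+$ follows $c^-$ counterclockwise around $w$. We have
\begin{equation}\label{eq:angle}
\alpha_F(c)=\arg\left(-\frac{K_{wc^-}F(c^-)}{K_{wc^+}F(c^+)}\right)\in(0,\pi).
\end{equation}
An \emph{angle structure} is a nonnegative function on corners with sum $\pi$ at each white vertex and at each face. It is \emph{strict} if it never vanishes. The corners are the edges of a plane graph on $B$ whose cells are the white vertices and the faces. So the difference of two angle structures has the form
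\[
\nabla\theta(c):=\theta(c^-)-\theta(c^+),\qquad\theta:B\to\R .
\]

\smallskip\noindent
\textbf{Standing assumption.} Until the end of Section~\ref{sec:rigid}, $\G$ is invariant under $\Z^2$, every edge of $\G/\Z^2$ lies in a dimer cover, and $\G^*$ has a $\Z^2$-periodic embedding $\phi^0$ for some weights.
\smallskip

This is the setting of \cite[Section 4]{KLRR}, with degenerate tiles excluded. It includes the square, hexagonal and square-octagon lattices. We choose the signs of $K$ and the diagonals periodically, and write $(F^0,G^0)$ for the gauge of $\phi^0$. The word \emph{biperiodic} will mean periodic under $N\Z^2$ for some $N$.

An angle structure $\alpha_{F^0}+\nabla\theta$ has \emph{slope} $s\in\R^2$ if $\theta(b)=s\cdot b+o(|b|)$. For a positive $F$ we write $\alpha_F=\alpha_{F^0}+\nabla\theta_F$, where by \eqref{eq:angle} we may take $\theta_F$ to be a determination of $\arg(F/F^0)$. An embedding has \emph{slope} $s$ if $\alpha_F$ has slope $s$ and $\alpha_G$ has slope $-s$. A positive definite matrix turns each vector by less than $\pi/2$. The polar decomposition thus gives
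\begin{equation}\label{eq:bounded}
\alpha_{AF}-\alpha_F=\nabla g\quad\text{with }|g|\le\pi/2,
\end{equation}
and slopes are Lorentz invariant.

Let $\Pi$ be the set of $s$ for which there are strict $\Z^2$-periodic angle structures of slope $s$ for the white tiles and of slope $-s$ for the black tiles. It is an open convex polygon containing $0$. The slope of any embedding, for any weights, lies in $\overline\Pi$. To see this, take a limit of averages of translates of its angle structures, and mix the result with those of $\phi^0$.

\subsection{Real solutions}

For a real or complex solution $F$ of $KF=0$ which does not vanish on all three neighbors of any white vertex, put
\[
u(w)=\log\max_{b\sim w}|K_{wb}F(b)|,\qquad \ell_{wb}=|K_{wb}F(b)|\,e^{-u(w)}\in[0,1].
\]
A black vertex $b$ is \emph{short} if $\ell_{wb}<1/2$ for all $w\sim b$. By the triangle inequality, two short vertices have no common neighbor.

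Given signs $\sigma:B\to\{\pm1\}$, call a corner \emph{flat} if $K_{wc^-}\sigma(c^-)$ and $K_{wc^+}\sigma(c^+)$ have the same sign. Let $\alpha_\sigma$ be $\pi$ on flat corners and $0$ on the others. By the Kasteleyn condition, \emph{every face has an odd number of flat corners}.

A \emph{flat solution} is a real solution $p$ as above, together with signs $\sigma$ such that $\sigma p\ge0$ and $\alpha_\sigma$ is an angle structure. We view it as a family of degenerate triangles, with the flat corner opposite a longest side. If $F$ is positive and $p=\Re(\eta F)$ has no zero, where $\eta\in\C$, then $p$ is a flat solution. Indeed, contracting the imaginary part of $\eta F$ to zero makes the angles converge to $\alpha_\sigma$. It also shows that \eqref{eq:bounded} holds with $\alpha_\sigma$ in place of $\alpha_{AF}$.

\begin{lemma}\label{lem:rot}
Suppose that $\alpha_\sigma$ is an angle structure and that the flat corner of every neighbor of $b$ touches $b$, as happens at a short vertex of a flat solution. Then each face at $b$ contains one of these corners, and either all of them have $c^-=b$ or all have $c^+=b$. Changing $\sigma(b)$ changes $\alpha_\sigma$ by $\pm\pi\nabla\one_b$.
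\end{lemma}

\begin{proof}
These $\deg b$ corners lie in the $\deg b$ faces around $b$, and no face contains two. So all neighbors of $b$ have their flat corner on the same side. Changing $\sigma(b)$ moves each to the other side.
\end{proof}

\subsection{Summation by parts}

We write $\osc_f$ for the oscillation of a function over the white vertices of $f$. Similarly $\osc_b$ is the oscillation over the white vertices, or over the faces, around $b$. A \emph{flux} is a function $m(b,f)$ on incident pairs with $\sum_f m(b,f)=0$ for each $b$. Put $\dv m(f)=\sum_b m(b,f)$. For a finitely supported function $\chi$ on faces,
\begin{equation}\label{eq:parts}
\Big|\sum_f\chi(f)\dv m(f)\Big|\le\sum_{b,f}|m(b,f)|\osc_b\chi .
\end{equation}
For $v:W\to\R$ and $\gamma=\nabla\theta$ we define a discrete Jacobian
\[
J_f(v,\gamma)=\sum_{w\in f}v(w)\gamma(w,f).
\]
Collecting the coefficient of each $\theta(b)$ shows that
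\begin{equation}\label{eq:Jdiv}
J(v,\nabla\theta)=\dv m\quad\text{for a flux with }|m(b,f)|\le|\theta(b)|\osc_f v .
\end{equation}

If $Y$ is a $\Z^2$-stationary random function on faces, $\av Y$ denotes the expectation of its sum over a fundamental domain. Biperiodic data are made stationary by a uniform random translation. For a stationary integrable flux, regrouping by black vertices gives $\av{\dv m}=0$.

\begin{lemma}\label{lem:zero}
Suppose that $\nabla\theta$ and the increments of $v$ are jointly stationary, that $\nabla\theta$ is bounded and that $\av{\osc v}<\infty$. If $\theta(b)=o(|b|)$ almost surely, then $\av{J(v,\nabla\theta)}=0$.
\end{lemma}

\begin{proof}
Take a smooth compactly supported $\chi$ of integral one. By \eqref{eq:parts} and \eqref{eq:Jdiv}, the averages $R^{-2}\sum_f\chi(f/R)J_f$ tend to $0$ in probability. They are uniformly integrable, and their expectations tend to $\av J$.
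\end{proof}

\section{From angles to lengths}\label{sec:est}

In this section the weights are arbitrary. Fix an angle structure $\alpha^*\ge\kappa>0$ and put
\[
L(f)=1+\sum_{b\in f}\sum_{w\sim b}|\log\nu_{wb}| .
\]
Constants $C$ depend only on $\G$ and $\kappa$.

\subsection{Sizes}

\begin{proposition}\label{prop:size}
Consider a positive function or a flat solution, with angle structure $\alpha$. For $\tau\in\R$ let $u_\tau=\one_{\{u>\tau\}}$. There are fluxes $m_\tau$ and functions $E_\tau\ge0$ such that
\begin{equation}\label{eq:level}
\kappa\osc_f u_\tau\le J_f(u_\tau,\alpha-\alpha^*)+\dv m_\tau(f)+E_\tau(f),
\end{equation}
with $|m_\tau(b,f)|\le\pi\osc_bu_\tau$ and $\int E_\tau(f)\,d\tau\le CL(f)$. Consequently $m=\int m_\tau\,d\tau$ satisfies
\begin{equation}\label{eq:size}
\kappa\osc_f u\le J_f(u,\alpha-\alpha^*)+\dv m(f)+CL(f),\qquad|m(b,f)|\le\pi\osc_bu .
\end{equation}
The construction of $m$ commutes with translations and is unaffected by rescaling the solution.
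\end{proposition}

\begin{proof}
Call $w$ \emph{high} if $u(w)>\tau$ and \emph{low} otherwise. A face or a black vertex is \emph{mixed} if it is incident to both kinds. Let $e_\tau(b)$ be the sum of $\ell_{wb}$ over the high neighbors of $b$ if $b$ is mixed, and $0$ otherwise. If exactly one of the two neighbors of $b$ along $f$ is high, say $w$, put $n(b,f)=\pi/2-\alpha(w,f)$. Otherwise put $n(b,f)=0$.

Let $f$ be mixed. There are at least two vertices $b$ at which its boundary passes between high and low. A high corner is used twice in $\sum_bn(b,f)$ only if $c^-$ and $c^+$ are both mixed, and we always have $\ell_{wc^-}+\ell_{wc^+}\ge1$. Hence
\[
\sum_{b\in f}n(b,f)\ge\pi-\sum_{w\text{ high}}\alpha(w,f)-\pi\sum_{b\in f}e_\tau(b).
\]
Since $\sum_{w\text{ high}}\alpha^*(w,f)\le\pi-\kappa$, this gives
\begin{equation}\label{eq:face}
\kappa\osc_fu_\tau\le J_f(u_\tau,\alpha-\alpha^*)+\sum_{b\in f}\big(n(b,f)+\pi e_\tau(b)\big).
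\end{equation}
The same inequality is trivial when $f$ is not mixed.

Next let $b$ be mixed, and let $w_1,\dots,w_k$ be a maximal run of high neighbors around it. The angle $\beta_i$ of $P_{w_i}$ opposite the side $b$ is at most $\pi\ell_{w_ib}$, by the law of sines; this is clear for degenerate triangles too. The $2k$ corners of the run that touch $b$ have total angle $k\pi-\sum\beta_i$. The inner ones form $k-1$ pairs, each lying in a single face. So the two outer ones have total angle at least $\pi-\sum\beta_i$. Summing over runs,
\[
\sum_{f\ni b}n(b,f)\le\pi e_\tau(b).
\]
Let $m_\tau(b,\cdot)$ be $n(b,\cdot)$ minus its average around $b$. Then \eqref{eq:face} gives \eqref{eq:level} with $E_\tau(f)=2\pi\sum_{b\in f}e_\tau(b)$.

Finally, two neighbors $w,w'$ of $b$ satisfy $u(w)-u(w')\le\log(1/\ell_{wb})+\log(\nu_{wb}/\nu_{w'b})$. As $x\log(1/x)$ is bounded on $[0,1]$, for $b\in f$ we get
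\[
\int e_\tau(b)\,d\tau=\sum_{w\sim b}\ell_{wb}\Big(u(w)-\min_{w'\sim b}u(w')\Big)\le CL(f).\qedhere
\]
\end{proof}

\subsection{Shapes}

Let $F$ be positive. Write $a(w)$ for twice the area of $P_w$, and $\rho=ae^{-2u}\le1$. Each corner $c$ of $w$ satisfies
\begin{equation}\label{eq:rho}
\rho(w)=\ell_{wc^-}\ell_{wc^+}\sin\alpha_F(c).
\end{equation}
Let $w_1,\dots,w_d$ be the neighbors of a black vertex $b$. After division by $K_{w_jb}F(b)$, the triangle $P_{w_j}$ has successive sides $1,z_j,-1-z_j$ with $\Im z_j>0$. Its angles touching $b$ are $\pi-\arg z_j$ and $\arg(1+z_j)$. Its third angle is $\beta_j=\arg z_j-\arg(1+z_j)$. With the appropriate cyclic numbering, the face between $w_j$ and $w_{j+1}$ leaves to its other corners the total angle
\begin{equation}\label{eq:rest}
r_j=\arg z_j-\arg(1+z_{j+1})\ge0,\qquad\text{and}\qquad\sum_jr_j=\sum_j\beta_j .
\end{equation}
Put $x_j=\Re z_j/\Im z_j$ and $h_j=1/\Im z_j$. Taking cotangents in $r_j\ge0$ gives $x_j\le x_{j+1}+h_{j+1}$. Going around $b$,
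\begin{equation}\label{eq:ring}
|x_i-x_j|\le h_1+\dots+h_d .
\end{equation}

\begin{proposition}\label{prop:shape}
With $\Lambda(f)=L(f)+\sum_{b\in f}\osc_bu$, we have
\[
\kappa\osc_f\log\rho\le J_f(\log\rho,\alpha_F-\alpha^*)+C\Lambda(f).
\]
\end{proposition}

\begin{proof}
Let $\rho(f)$ be the maximum of $\rho$ on $f$. The Jacobian equals
\[
\sum_{w\in f}(\alpha^*-\alpha_F)(w,f)\log\frac{\rho(f)}{\rho(w)}.
\]
It therefore suffices to prove $\alpha_F(c)\log(\rho(f)/\rho(w))\le C\Lambda(f)$ for each corner $c=(w,f)$. Write $x\lesssim y$ for $x\le e^{C\Lambda(f)}y$. For $b\in f$, any two of the numbers $\ell_{w_jb}$ are comparable in this sense.

Suppose first that for $b=c^-$ or $b=c^+$ we have $|z_j|\ge2d$ for all $j$. Let $M=\max_j(1+x_j^2)^{1/2}$. Then $h_j=(1+x_j^2)^{1/2}/|z_j|\le M/(2d)$, so \eqref{eq:ring} gives $(1+x_j^2)^{1/2}\ge M/2$ for all $j$. Up to absolute constant factors, both $\rho(w_j)$ and $\beta_j$ equal $\Im z_j/|z_j|^2$, and hence $\ell_{w_jb}/M$. So they are all $\lesssim\rho(w)$. By \eqref{eq:rho} and \eqref{eq:rest}, any other white vertex $w'$ of $f$ has $\rho(w')\le\alpha_F(w',f)\le\sum\beta_j$. Thus $\rho(f)\lesssim\rho(w)$.

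In the remaining case $\ell_{wc^\pm}\gtrsim1$, so $\sin\alpha_F(c)\lesssim\rho(w)$. If $\alpha_F(c)\le\pi/2$, we conclude because $x\log(1/\sin x)$ is bounded on $(0,\pi/2]$. If $\alpha_F(c)>\pi/2$, every other $w'$ on $f$ has $\rho(w')\le\sin\alpha_F(w',f)\le\sin\alpha_F(c)$, and again $\rho(f)\lesssim\rho(w)$.
\end{proof}

For $N\Z^2$-periodic weights, we say that $F$ has \emph{multipliers} $\lambda=(\lambda_1,\lambda_2)$ if $F(b+Ne_i)=\lambda_iF(b)$. A positive function with multipliers has periodic angles, and so has a slope.

\begin{corollary}\label{cor:av}
Let $\nu$ be biperiodic and let $F$ be positive with multipliers. If $\alpha^*$ is periodic with the same slope as $F$, then
\[
\av{\osc u}+\av{\osc\log a}\le C\av L,
\]
where $C$ does not depend on the period.
\end{corollary}

\begin{proof}
Average \eqref{eq:size} and then Proposition~\ref{prop:shape}. Both Jacobians have mean zero by Lemma~\ref{lem:zero}, and $\log a=\log\rho+2u$.
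\end{proof}

Ratios of areas are unchanged by $F\mapsto AF$, and they control everything else. Fix a white vertex $w_0$ and a nondegenerate triangle. Call $F$ \emph{normalized} if $P_{w_0}$ is this triangle. Each $GL_2^+(\R)$-orbit of positive functions has one normalized element.

\begin{lemma}\label{lem:compact}
Prescribe a finite bound on $|\log\nu|$ at each edge and on $\osc_f\log a$ at each face. The pairs $(\nu,F)$ which obey these bounds, with $F$ positive and normalized, form a compact set for pointwise convergence.
\end{lemma}

\begin{proof}
Suppose that the triangle of one neighbor of $b$ stays in a compact set of nondegenerate triangles. Then $|F(b)|$, the areas $a(w_j)$ and the numbers $h_j=|K_{w_jb}F(b)|^2/a(w_j)$ are bounded above and below. By \eqref{eq:ring} all $x_j$ are bounded. So the triangles of all neighbors of $b$ stay in such a compact set, and by induction so does each $P_w$. The angle condition passes to the limit.
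\end{proof}

\section{Biperiodic circle patterns of prescribed slope}\label{sec:per}

Let $\nu$ be $N\Z^2$-periodic. Let $K(\lambda)$ be the restriction of $K$ to functions with multipliers $\lambda$, and $P(\lambda)=\det K(\lambda)$. The curve $P=0$ is a simple Harnack curve \cite{KOS,KO}. We use the following consequences, which are collected in \cite[Section 4.1]{KLRR}.
\begin{itemize}
\item[(H1)] At a non-real zero of $P$ the curve is smooth, $\ker K(\lambda)$ is a line, and the ratio $\lambda_2P_{\lambda_2}/\lambda_1P_{\lambda_1}$ is finite and not real.
\item[(H2)] Every singular point is a real node with two conjugate branches, along which this ratio has non-real limits. There $\ker K(\lambda)$ is two-dimensional, and it is spanned by the limits of the kernels along the two branches.
\end{itemize}

Let $s^0_i$ be the argument of $F^0(b+e_i)/F^0(b)$. If $F$ is positive with multipliers $\lambda$ and slope $s$, then $\arg\lambda_i\equiv N(s_i+s_i^0)$ modulo $2\pi$. We call $s$ \emph{$N$-regular} if $N(s+s^0)\notin\pi\Z^2$. This excludes finitely many points of $\Pi$.

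\begin{lemma}\label{lem:affine}
Let $F$ and $G$ be positive with multipliers, of slopes $s$ and $s'$, and let $\phi$ be their immersion. If $s+s'=0$, then $\phi$ is an $N\Z^2$-periodic embedding onto $\C$. Otherwise no Lorentz transform of $\phi$ is injective.
\end{lemma}

\begin{proof}
The map $\phi$ develops a complex affine structure on the torus. In a uniformizing coordinate $z$ the function $\phi''/\phi'$ is holomorphic on the torus, so $\phi'=c_0e^{cz}$.

Take a simple closed path of $\G^*/N\Z^2$ in a nonzero class $y\in N\Z^2$, and let $\tilde y$ be its period in the coordinate $z$. A simple non-contractible loop on a flat torus has total turning zero. So the path turns by $\Im(c\tilde y)$ under $\phi$ and by $0$ under $\phi^0$. At each vertex, the difference between the two turning angles is the increment of $\theta_F(b)+\theta_G(w)$ from one edge $(wb)^*$ to the next. Thus $\Im(c\tilde y)=(s+s')\cdot y$. Such paths generate the homology, so $c=0$ if and only if $s+s'=0$.

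If $c\ne0$, the metric is that of the universal cover of a punctured plane, and has a ball of infinite area. The same holds after a Lorentz transformation, which rules out injectivity.
\end{proof}

In particular every biperiodic embedding has a slope. Averaging its angles over translations shows that this slope lies in $\Pi$. We now obtain the embeddings of \cite{KLRR} in the form we need, with prescribed slope and strictly convex tiles.

\begin{proposition}\label{prop:per}
For every $N$-regular $s\in\Pi$, the weights $\nu$ are realized by an $N\Z^2$-periodic embedding of slope $s$, depending measurably on $\nu$.
\end{proposition}

\begin{proof}
Take a strict periodic angle structure $\alpha^*=\alpha_{F^0}+\nabla\theta^*$ of slope $s$. Let $\nu^*_{wb}$ be the sine of the angle of $w$ opposite $b$. For these weights $e^{i\theta^*}F^0/|F^0|$ is positive, with multipliers and with slope $s$. We continue this solution along the segment from $\nu^*$ to $\nu$.

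The multipliers are not both real. By (H1) and the implicit function theorem, the equation $P=0$ determines their moduli locally as continuous functions of the weights, their arguments being fixed. The kernel varies continuously, positivity is an open condition, and the slope cannot jump. So the solution continues uniquely over an open interval.

At an endpoint of this interval, Corollary~\ref{cor:av} bounds $|\log|\lambda_i||$. Together with Lemma~\ref{lem:compact}, it shows that the normalized functions $AF$ converge along a subsequence to a positive function. Hence the matrices $A\lambda_iA^{-1}$ stay bounded. One of the $\Im\lambda_i$ stays away from $0$, so $\|A\|\,\|A^{-1}\|$ is bounded. After rescaling, $F$ itself therefore has a positive limit, and the continuation goes on.

In the same way we obtain $G$ of slope $-s$, and Lemma~\ref{lem:affine} applies. Measurability follows from the uniqueness of the continuation.
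\end{proof}

\section{From stationary weights to circle patterns}\label{sec:stat}

\begin{theorem}\label{thm:main}
Let $\nu$ be random positive edge weights on $\G$, stationary and ergodic under $\Z^2$, with $\E|\log\nu_{wb}|<\infty$ for every edge. Let $s\in\Pi$. Then almost surely $\nu$ is realized by a circle center embedding of slope $s$. On an extension of the probability space, the embedding can be chosen so that its Lorentz class is jointly stationary with $\nu$.
\end{theorem}

\begin{proof}
The last step uses a monotonicity property, Lemma~\ref{lem:mono}, which we state and prove afterwards.

\smallskip\noindent\textbf{Step 1: a stationary embedding.}
Let $\nu_N$ be the periodic extension of the restriction of $\nu$ to an $N\times N$ block of fundamental domains, translated by a uniform element of $\Z^2/N\Z^2$. It is stationary, converges in law to $\nu$, and has the same value of $\av L$.

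Choose $N$-regular slopes $s_N\to s$. Fix a strict $\Z^2$-periodic angle structure $\alpha^*$ of slope $s$. Adding gradients of linear functions gives structures $\alpha_N^*\to\alpha^*$ of slopes $s_N$, all bounded below by one $\kappa>0$ for large $N$. Let $(F_N,G_N)$ be the gauge given by Proposition~\ref{prop:per}, chosen before the random translation and translated with the weights. Corollary~\ref{cor:av}, applied conditionally on $\nu$, bounds $\av{\osc\log a}$ uniformly in $N$ for both colors.

By Lemma~\ref{lem:compact} the normalized gauges are tight. Let $(\nu,F,G)$ be a subsequential limit in law. The functions $F$ and $G$ are positive, and the law is invariant under translation followed by normalization. The normalized gauges for finite $N$ define embeddings, being Lorentz transforms of embeddings onto $\C$. By Section~\ref{sec:emb}, $(F,G)$ defines an embedding realizing $\nu$.

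It remains to show that $F$ has slope $s$; the argument for $G$ is the same. The difficulty is that the limit could be a mixture of different slopes.

\smallskip\noindent\textbf{Step 2: an inequality for the limit.}
Let $\eta$ be independent and uniform on the unit circle. Then $p_N=\Re(\eta F_N)$ is almost surely a flat solution, and it is stationary up to a positive factor. Let $\sigma_N$, $u_N$, $m_N$ be its signs, its function $u$ and its flux from \eqref{eq:size}. The difference $\gamma_N=\alpha_{\sigma_N}-\alpha_N^*$ is the gradient of a bounded function. Conditionally on $\nu$, the increments of $u_N$ are bounded. Lemma~\ref{lem:zero} and \eqref{eq:size} therefore give
\[
\av{J(u_N,\gamma_N)}=0,\qquad\av{\osc u_N}\le C\av L .
\]
Pass to a further subsequence along which $p_N$ (rescaled so that $u_N(w_0)=0$), $\sigma_N$ and $m_N$ converge in law jointly with the previous data. The limit is a flat solution $(p,\sigma)$ together with a flux $m$. From now on $u$ refers to $p$. By Fatou's lemma $\osc u$ is integrable, and hence so is $m$. Moreover $\alpha_\sigma-\alpha_F$ is the gradient of a function bounded by $\pi$, by \eqref{eq:bounded}.

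Put $\gamma=\alpha_\sigma-\alpha^*=\nabla h$. The function $h$ has bounded stationary increments. The ergodic theorem in rational directions, with the Lipschitz bound, gives $h(b)=S\cdot b+o(|b|)$ for a translation-invariant random vector $S$. We have $\E S=0$, since the mean increments of $h$ along $\Z^2$ vanish for each $N$. The slope of $F$ is $s+S$.

By \eqref{eq:size}, the quantities $J(u_N,\gamma_N)+\dv m_N+CL$ are nonnegative, and they have mean $C\av L$. Fatou's lemma and $\av{\dv m}=0$ yield
\begin{equation}\label{eq:fatou}
\av{J(u,\gamma)}\le0 .
\end{equation}

\smallskip\noindent\textbf{Step 3: the slope.}
Let $(p',\sigma')$ be a copy of $(p,\sigma)$ with the same weights, conditionally independent given $\nu$. The conditional expectation $\bar\gamma=\E[\gamma'\mid\nu]$ is a bounded stationary gradient. As $\nu$ is ergodic, its primitive has the deterministic slope $\E S=0$. By conditional independence and Lemma~\ref{lem:zero},
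\[
\av{J(u,\gamma')}=\av{J(u,\bar\gamma)}=0 .
\]
With \eqref{eq:fatou} and symmetry, this gives $\av{J(u-u',\gamma-\gamma')}\le0$. Lemma~\ref{lem:mono} now shows that $h-h'$ is bounded, so $S=S'$. By conditional independence $S$ is a function of $\nu$. It is invariant, hence constant, hence zero.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $(p,\sigma)$ and $(p',\sigma')$ be flat solutions for the same weights, with angle structures $\alpha$ and $\alpha'$. Suppose that, up to positive factors, they are jointly stationary with the weights, and that $\osc u$ and $\osc u'$ are integrable. Then
\[
\av{J(u-u',\alpha-\alpha')}\ge0 .
\]
If equality holds, then almost surely $\alpha-\alpha'$ is the gradient of a bounded function.
\end{lemma}

\begin{proof}
We count the surplus flat corners of $q_\psi=p+\psi p'$ for $\psi=\pm e^\tau$. We discard the countably many $\psi$ for which $q_\psi$ has a zero that is not a common zero of $p$ and $p'$. Put $v=u-u'$ and
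\[
\sigma_\psi(b)=\begin{cases}
\sigma(b)&\text{if }\tau<\min_{w\sim b}v(w)-2,\\
\sgn(\psi)\,\sigma'(b)&\text{if }\tau>\max_{w\sim b}v(w)+2,\\
\sgn q_\psi(b)&\text{otherwise},
\end{cases}
\]
using $\sigma(b)$ in the last line when $q_\psi(b)=0$.

Call $b$ \emph{modified} if $\sigma_\psi(b)q_\psi(b)<0$. A modified vertex is short for $q_\psi$. Indeed, in the first case $|q_\psi(b)|\le|\psi p'(b)|$. So at each $w\sim b$ the side $b$ has length at most $e^{u(w)-2}$, while the longest side has length at least $(1-e^{-2})e^{u(w)}$. The second case is symmetric.

It follows that each white vertex has at most one modified neighbor, and in that event its two other sides have opposite signs. Thus $\sigma_\psi$ has exactly one flat corner at each white vertex. At each face it has an odd number, so
\[
Z_\psi(f):=\sum_{w\in f}\alpha_{\sigma_\psi}(w,f)-\pi\ge0 .
\]

Let $\alpha^\tau(w,f)$ equal $\alpha(w,f)$ if $v(w)>\tau$, and $\alpha'(w,f)$ otherwise. Set
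\[
r(c)=\frac12\sum_\pm\int\big(\alpha_{\sigma_{\pm e^\tau}}(c)-\alpha^\tau(c)\big)\,d\tau .
\]
The integrand vanishes outside an interval of length $4+\osc_{c^-}v+\osc_{c^+}v$. So $r$ is stationary and integrable. It adds up to zero at each white vertex, and therefore its sum at a face has mean zero. On the other hand $\sum_{w\in f}\alpha^\tau(w,f)-\pi=J_f(\one_{\{v>\tau\}},\alpha-\alpha')$. Integrating in $\tau$ we find
\[
\av{J(v,\alpha-\alpha')}=\frac12\sum_\pm\av{\int Z_{\pm e^\tau}\,d\tau}\ge0 .
\]

Suppose that equality holds. Then, almost surely, $\alpha_{\sigma_\psi}$ is an angle structure for almost every $\psi$. By Lemma~\ref{lem:rot} it remains one when the signs of the modified vertices are changed. So almost every $q_\psi$ is a flat solution.

Let $D$ be the set of white vertices on whose neighbors $p$ and $p'$ are proportional. We claim that if $w\in D$ and $\alpha(w,f)=\pi$, then all white vertices of $f$ lie in $D$. If $p$ has no zero next to $w$, the corner $(w,f)$ is flat for almost every $q_\psi$. Otherwise some $b\sim w$ is a common zero. Then $b$ lies on $f$ and all its neighbors are in $D$. By Lemma~\ref{lem:rot}, the flat corner of $q_\psi$ in $f$ belongs to one of these neighbors. In both cases it belongs to a vertex of $D$ for almost every $\psi$. But at a vertex outside $D$, each of the three corners is flat for an open set of $\psi$. This proves the claim.

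Take a periodic angle structure $\alpha^*\ge\kappa>0$. The claim gives $J_f(\one_D,\alpha-\alpha^*)\le-\kappa\osc_f\one_D$. Regrouping corners by white vertices shows that the left side has mean zero. Hence almost surely $D=W$ or $D=\emptyset$.

If $D=W$, then $\alpha$ and $\alpha'$ agree except next to common zeros, where Lemma~\ref{lem:rot} applies to both. If $D=\emptyset$, let $\psi$ run from $0$ to $\infty$, with $q_\infty=p'$, starting from the signs $\sigma$ and ending with $\sigma'$. Each sign changes at most once, at a zero of $q_\psi$. Simultaneous zeros have no common neighbor, so each change is of the kind described in Lemma~\ref{lem:rot}. In both cases $\alpha-\alpha'=\pi\nabla g$ with $|g|\le1$.
\end{proof}

\noindent\textbf{Question:} For i.i.d.\ weights, does the embedding of Theorem~\ref{thm:main} cover the plane, and is its Lorentz class determined by $\nu$ and $s$?

\section{Rigidity of biperiodic circle patterns}\label{sec:rigid}

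\begin{theorem}\label{thm:rigid}
Let $\nu$ be biperiodic, and consider all circle center embeddings which realize it.
\begin{enumerate}
\item If one of them is biperiodic, then every embedding with the same slope is a Lorentz transform of it, and in particular covers the plane.
\item For each of the finitely many $s\in\Pi$ which are not the slope of a biperiodic embedding, there are at least two Lorentz classes of embeddings of slope $s$.
\item Suppose that the triangles formed by three vertices of a tile of $\phi$ have angles bounded away from $0$. Then $\phi$ is a Lorentz transform of a biperiodic embedding.
\end{enumerate}
\end{theorem}

\subsection{Winding numbers}

Let $\Gamma$ be the plane graph on $W$ which has, for each incident pair $(b,f)$, an edge joining the two neighbors of $b$ along $f$. Its cells correspond to the faces and the black vertices of $\G$. Given a positive function $F'$ and a real solution $p$, define $\xi(w)\in\C$ by
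\[
p(b)=\Re\big(\xi(w)F'(b)\big)\qquad\text{for all }b\sim w,
\]
and extend $\xi$ linearly to the edges of $\Gamma$. The same identity then holds along each edge $(b,f)$. In particular the boundary of a cell $b$ is mapped into a line. We say that a face $f$ \emph{covers} a point if the image of its counterclockwise boundary has positive winding number around that point.

\begin{lemma}\label{lem:wind}
All winding numbers of the polygon $\xi(\partial f)$ are nonnegative. If this polygon is not a point, each of its points is a limit of points covered by $f$.

If $p$ is a flat solution without zeros, then $\Psi=\log\xi$ is well defined on $\Gamma$ and has the same two properties. Moreover $\alpha_\sigma-\alpha_{F'}=\nabla g$ for a function $g$ with $|\Im\Psi-g(b)|<\pi/2$ on each edge $(b,f)$.
\end{lemma}

\begin{proof}
Go counterclockwise around $f$, carrying a vector $V$ equal to $\pm F'(b)$ along the edge $(b,f)$. By \eqref{eq:angle} we can choose the signs so that $V$ turns counterclockwise by $\alpha_{F'}(w,f)$ at each $w$. Its total rotation is $\pi$.

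Suppose that $p$ has no zero on $f$, and let $n$ be the winding number of $\xi$ around $0$. The product $\xi V$ turns by $\pi+2\pi n$. Its real part is constant along edges. So it crosses the imaginary axis only while $V$ turns, hence counterclockwise, and it does so exactly at the flat corners of $\sgn p$. There are therefore $1+2n$ flat corners, and $n\ge0$. For a generic point $\xi_0$, apply this to $p-\Re(\xi_0F')$.

The sides of $\xi(\partial f)$ have pairwise distinct directions. So the winding number jumps by one across a generic point of any side of nonzero length. This gives the second assertion.

For a flat solution $n=0$, so $\Psi$ exists. Up to additive constants, $\arg V$ increases from $0$ to $\pi$, and $\arg(\xi V)$ lies in $(-\pi/2,\pi/2)$ before the single crossing and in $(\pi/2,3\pi/2)$ after it. If $\arg V=\vartheta$ at the crossing, then $\arg\xi$ stays in $(-\pi/2-\vartheta,3\pi/2-\vartheta)$. Thus $\Psi(\partial f)$ lies in a strip on which the exponential is injective, and both properties transfer to $\Psi$.

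Finally, let $g(b)$ be the determination of $\arg(p(b)/F'(b))$ within $\pi/2$ of $\Im\Psi$ around $b$. Then $\nabla g$ and $\alpha_\sigma-\alpha_{F'}$ agree modulo $2\pi$ and both lie in $(-\pi,\pi)$.
\end{proof}

The winding number of a cycle of $\Gamma$ around a generic point is the sum of those of the faces inside it. This yields a \emph{maximum principle}: the values of $\Psi$ at vertices inside a cycle lie in the convex hull of the image of the cycle. Indeed, if $\Psi(w)$ lay outside the hull, then $\Psi$ would be constant on every face at $w$, and this value would propagate to the cycle.

\subsection{Proof of Theorem \ref{thm:rigid}}

\begin{proof}[Proof of (1)]
We take the period lattice to be $\Z^2$ and the weights to be the edge lengths of the biperiodic embedding. Its gauge function $F_0$ then has multipliers $\lambda$ of modulus one. If they are real, $\Re F_0$ and $\Im F_0$ both lie in $\ker K(\lambda)$, so $\lambda$ is a node.

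By (H1) or (H2) there is a holomorphic family of solutions $F_t$, for small $t\in\C$, with multipliers $\lambda_ie^{\mu_{t,i}}$, where
\[
\mu_t=\big(t,\ \zeta t+O(t^2)\big),\qquad\zeta\notin\R .
\]
At a node this requires choosing the appropriate branch and replacing $F_0$ by some $AF_0$. The functions $F_t$ are positive for small $t$.

Let $F$ be positive with the same slope as $F_0$, and choose $\eta$ so that $p=\Re(\eta F)$ has no zero. Let $\Psi_t$ be the function of Lemma~\ref{lem:wind} for $F'=F_t$, chosen continuously in $t$. We will show that $\Psi_0$ is constant. Applied to two independent values of $\eta$, this gives $F=AF_0$, with $\det A>0$ by positivity. The same argument for $G$ then finishes the proof.

Since there are finitely many white vertices up to translation,
\begin{equation}\label{eq:Psi}
\Re\Psi_0(w)=u(w)+O(1),\qquad\Psi_t(w)=\Psi_0(w)-\mu_t\cdot w+O(|t|),
\end{equation}
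where $u$ refers to $p$. The assumption on the slope says that $g(b)=o(|b|)$ for $t=0$, so $\Im\Psi_0$ is sublinear.

We also need the values on edges. There is $c>0$ such that $|\xi|\ge c\min_{w\sim b}|\xi(w)|$ on the edges $(b,f)$. This is clear unless $|p(b)|$ is much smaller than all the $|\xi(w_j)F_t(b)|$. In that case $b$ is short. By Lemma~\ref{lem:rot} the numbers $\Re(\xi(w_j)F_t(b)z_j)$ have a common sign, where the $z_j$ are those of $F_t$. So the numbers $\Im(\xi(w_j)F_t(b))$ have a common sign too, and the bound follows. Thus $\Psi_t$ varies by at most $\osc_bu+C$ on the edges around $b$.

\smallskip\noindent\textbf{Step 1: linear growth.}
Fix $\delta>0$. Let $R$ be large, $|x|\le R$ and $r=\delta R$. Sum \eqref{eq:level}, with $\alpha^*=\alpha_{F_0}$, against $\chi(f)=(r+|f-x|)^{-3}$. We apply \eqref{eq:parts} and \eqref{eq:Jdiv} to $(\chi-\varepsilon)_+$ and let $\varepsilon\to0$. The Jacobian and the divergence then contribute at most
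\[
C\,\sup_b\frac{1+|g(b)|}{r+|b-x|}\ \sum_f\chi(f)\osc_fu_\tau .
\]
The supremum tends to $0$ as $R\to\infty$, and the sum is finite. So this term is absorbed by the left side. Integrating in $\tau$ gives $\sum_f\chi(f)\osc_fu\le C/r$. Hence the sum of $\osc_fu$ over the disk of radius $4r$ about $x$ is at most $Cr^2$, with $C$ independent of $\delta$.

The annulus of radii $r$ and $3r$ contains at least $cr$ disjoint cycles of $\Gamma$ of length $O(r)$ surrounding $x$. On one of them $\Re\Psi_0$ oscillates by at most $Cr$. By the maximum principle the same holds in the disk of radius $r$. Therefore the functions $R^{-1}\Psi_0(R\,\cdot)$ have uniformly convergent subsequences on the unit disk, and each limit $U$ is real and Lipschitz.

\smallskip\noindent\textbf{Step 2: sublinear growth.}
By \eqref{eq:Psi}, the map $U(x)-\mu_t\cdot x$ is a uniform limit of maps with nonnegative winding numbers along cycles. At a point of differentiability its Jacobian is thus nonnegative:
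\[
\det(\nabla U-\Re\mu_t,\,-\Im\mu_t)\ge0 .
\]
As $t\to0$ along rays, $\Im\mu_t$ takes every limiting direction, because $\zeta\notin\R$. Hence $\nabla U=0$, and $\Psi_0(x)=o(|x|)$.

For small $t\ne0$, the map $\Psi_t$ is therefore asymptotic to an invertible linear map. Its winding number along large cycles, around any given point, is one. So \emph{for small $t\neq0$, no open set is covered by two faces}.

\smallskip\noindent\textbf{Step 3: constancy.}
Suppose that $\Psi_0$ is not constant on some face $f_0$. Then there are a disk $\Delta$ and $t_0>0$ such that $f_0$ covers $\Delta$ under $\Psi_t$ for all $|t|\le t_0$. Take $w=w_0+(n,0)$ with $n$ large. By \eqref{eq:Psi} we have $\Psi_t(w)=-nt+o(n)$, uniformly for $|t|\le t_0$. So the image of the map $t\mapsto\Psi_t(w)$ contains $\Delta$.

Choose $y\in\Delta$ different from $\Psi_0(w)$, and $t\ne0$ with $\Psi_t(w)=y$. Since $\Psi_t$ is not constant, some face $f_1$ has a vertex with value $y$ and a vertex with another value. It is not $f_0$, whose boundary avoids $y$. By Lemma~\ref{lem:wind}, $f_1$ covers an open subset of $\Delta$. This contradicts Step 2.
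\end{proof}

\begin{proof}[Proof of (2)]
Let $N$ be a period of $\nu$. By Proposition~\ref{prop:per}, $s$ is not $N$-regular, but all nearby $s'\ne s$ are. Let $s'\to s$ and consider the normalized gauges of the corresponding biperiodic embeddings. By Corollary~\ref{cor:av} and Lemma~\ref{lem:compact} they stay in a compact set. Each limit point is an embedding. It has slope $s$, because the oscillations of $\theta_F(b)-s'\cdot b$ and $\theta_G(w)+s'\cdot w$ are bounded in terms of $N$.

Suppose that there is only one limit point. The translations by $Ne_i$ act on the normalized $F$ by matrices of trace $2\Re\lambda_i(s')$. These traces converge, and the arguments of the $\lambda_i(s')$ tend to multiples of $\pi$. So $\lambda(s')$ tends to a real zero $\lambda$ of $P$. The vector $\Im\log(\lambda(s')/\lambda)=N(s'-s)$ takes every direction. Near a smooth real point it could only approach the tangent direction, so $\lambda$ is a node.

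By (H2), the real plane spanned by $\Re F$ and $\Im F$ converges to the real kernel of $K(\lambda)$. The limit of $F$ therefore has multipliers $\lambda$, and likewise the limit of $G$ has multipliers $\lambda^{-1}$. The limit embedding is then biperiodic, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of (3)]
Let $(F,G)$ be the gauge of $\phi$, and let $y\in N\Z^2$, where $N$ is a period of $\nu$. The values of $|F|$ at the neighbors of a white vertex are comparable, so $|F(b+y)|\le C_y|F(b)|$. Let $p$ be the real or imaginary part of $F(\cdot+y)$, and take $F'=F$. Then $\xi$ is bounded.

The first part of the proof of Lemma~\ref{lem:wind} applies to any closed polygon with the side directions of $\xi(\partial f)$. Such a polygon has positive signed area unless it is a point. Since the angles of $F$ are bounded below, compactness shows that the area of $\xi(\partial f)$ is at least $c(\osc_f\xi)^2$.

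This area equals $\dv m(f)$, where $m(b,f)=\frac12\Im\int\bar\xi\,d\xi$ along the edge $(b,f)$. Here $m$ is a flux, because the cell $b$ is mapped into a line, and $|m(b,f)|\le C\osc_f\xi$. Applying \eqref{eq:parts} to $\chi^2$ and using the Cauchy--Schwarz inequality, we get
\[
\sum_f\chi(f)^2(\osc_f\xi)^2\le C\sum_b(\osc_b\chi)^2 .
\]
Logarithmic cutoffs make the right side arbitrarily small. So $\xi$ is constant.

Thus $F(\cdot+y)=M_yF$ for a group of matrices $M_y\in GL_2^+(\R)$. They have uniformly bounded distortion, since they take $P_{w_0}$ to triangles with angles bounded below. So they preserve a conformal structure, and some $AF$ has multipliers. The same holds for $G$. As $\phi$ is injective, Lemma~\ref{lem:affine} completes the proof.
\end{proof}

\section{A weighted graph with no circle center embedding}\label{sec:counter}

We now drop the assumption that $\G$ is periodic.

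\begin{theorem}\label{thm:counter}
There is an infinite bipartite graph, with vertices and faces of bounded degree, which has a circle center embedding and also has positive face weights, taking finitely many values, that no immersion realizes.
\end{theorem}

\begin{proof}
Take a convex pentagon with sides numbered $1,\dots,5$, and let $A_i$ be the vertex between the sides $i$ and $i+1$. The diagonals from $A_1$ cut it into three triangles. Color the middle one black and the other two white.

For adjacent sides $i,j$ we define a \emph{move} $(i,j)$. Let $A$ be their common vertex, and let $\delta,\delta'>0$ be the total white and black angles at $A$. Choose $A'$ outside the pentagon so that $AA'$ makes the angle $\pi-\delta$ with side $i$ and the angle $\pi-\delta'$ with side $j$. Attach a white triangle to side $i$ and a black triangle to side $j$, both with apex $A'$. The angle condition now holds at $A$. We take $A'$ so close to $A$ that the new pentagon is convex. Repeat forever the round of moves
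\[
(1,2),\ (2,1),\ (3,2),\ (4,3),\ (3,4),\ (4,5),\ (5,4),\ (5,1),
\]
and merge adjacent triangles of the same color. Each side receives both colors in each round, so the tiles consist of boundedly many triangles.

Just before each move $(i,j)$, the corners at $A$, read from side $i$ to side $j$, include a black one followed later by a white one. At $A_1,A_3,A_4$ these come from the initial triangles or from the preceding move $(j,i)$. At $A_2$ they come from $(1,2)$ and $(2,1)$, and at $A_5$ from $(4,5)$ and $(1,2)$. So all moves are possible, and every vertex ends up with at least two tiles of each color. All angles of tiles are then less than $\pi$. We have constructed a circle center embedding of the dual of a graph $\G$ with bounded degrees.

We use the white triangles as the splitting of the white tiles. Each side $i$ of the current pentagon corresponds to a black vertex $b_i$, which is either a black tile or a diagonal. The move $(i,j)$ adds a white vertex adjacent to $b_i$, to $b_j$ and to the new $b_i$. Give these three edges the weights $1,1,2$, and give the initial edges weight $1$. The resulting face weights take finitely many values.

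Suppose that $F$ is positive for these weights. At any stage, let $\delta_i\in(0,\pi)$ be the sum of $\alpha_F$ over the white corners at $A_i$ inside the pentagon. Initially $\sum\delta_i=2\pi$. Each move adds one white triangle and completes one vertex, so this remains true. By \eqref{eq:angle} we can choose vectors $V_i=\pm F(b_i)$ such that $V_{i+1}$ is at angle $\delta_i$ from $V_i$, always in the same sense of rotation.

In the move $(i,j)$, the new $V_i$ points strictly between $V_i$ and $V_j$, and the other vectors do not change. The equation $KF=0$ therefore says that the new $V_i$ is $(V_i+V_j)/2$.

The vectors $V_1$ and $V_2$ are averaged only with each other. They converge to a point $V$ of the segment joining their initial values, and $V\ne0$ because $\delta_1<\pi$. After each round, each of $V_3,V_4,V_5$ is a fixed convex combination of the previous vectors which gives positive weight to $V_1$ or $V_2$. So they converge to $V$ as well. All the $\delta_i$ then tend to $0$, which contradicts $\sum\delta_i=2\pi$.
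\end{proof}

\noindent\textbf{Question:} Is there such an example on the square or hexagonal lattice? By Theorem~\ref{thm:main}, its weights would have to be atypical for every stationary ergodic law with a finite logarithmic moment.

\end{document}
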